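# Secure Groupcast: Uncomputable Capacity and Bandwidth with Four Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In secure groupcast, a transmitter that knows the correlated keys of $K$ receivers broadcasts a message that $N$ of them must decode and none of the other $E=K-N$ may learn. Sun showed that the capacity and the minimum broadcast bandwidth are not functions of the entropies of the keys, and asked which auxiliary variables describe them. We prove that neither quantity has a computable description. For $N=E=2$, no algorithm can decide whether the capacity equals a given integer or is at least one bit smaller. Hence the capacity is computable exactly when $N=1$ or $E=1$. For $N=3$, $E=1$, where the capacity $C$ is known, no algorithm can decide whether the minimum bandwidth is $2C$ or at least $2C+1$. In both results the keys are memoryless and three of the four are linear. It follows that no effectively generated family of converse bounds, with any number of finite-alphabet auxiliary variables, is always tight. The proof combines the undecidability of subgroup tests with a rigidity lemma for randomly erased vectors.

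## 1 Introduction

Secure groupcast [1, 2] extends the one-time pad to many receivers. Each receiver holds a key, the keys are generated i.i.d. from a known joint distribution, and the transmitter knows all of them. One public broadcast must deliver a message to $N$ qualified receivers and hide it from each of $E$ eavesdroppers. The figures of merit are the largest message rate $C$ and the smallest broadcast bandwidth $\beta^*(C)$ at that rate.

When $N=1$ or $E=1$, the capacity is a conditional entropy [2]. Beyond this, Sun [1] exhibited instances with identical key entropies but different capacities, and others with identical key entropies but different bandwidths. He concluded that a general characterization must involve auxiliary variables, and left their structure open.

The first question of this work is *whether any choice of auxiliary variables yields a computable formula for $C$*. The answer is no, already for $N=E=2$. Approximating $C$ to within a third of a bit would solve the halting problem. Since $N=E=2$ is the smallest case not solved in [2], this determines all pairs $(N,E)$ for which the capacity is computable.

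The second question is *whether the bandwidth is computable when the capacity is known*. The answer is again no, with three qualified receivers and one eavesdropper.

The closest earlier results concern exact feasibility. Li [6] proved that the solvability of network coding is undecidable. Kühne and Yashfe [7] and Yashfe [8] proved undecidability for entropic matroids and for limits of entropy functions. These reductions use an unbounded number of variables, and they do not exclude numerical approximation. Uncomputable capacities are known for channels with memory [9] and in an entanglement-assisted zero-error setting [10]. Our instances are classical and memoryless, have four receivers, and have a gap of one bit.

The hardness comes from the theorem of Bowen, Chapman, Lubotzky and Vidick on subgroup tests [3, 4], which builds on $\mathsf{MIP}^*=\mathsf{RE}$ [5]. That theorem concerns permutations of finite sets, whereas a groupcast code is an arbitrary map. We connect the two in three steps.

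1. Random erasures force every nearly optimal code to contain permutations.
2. Rarely revealed sums test equations among these permutations. Encoding group relations as cycles follows the use of Dowling geometries in [7].
3. The transmitter sees the erasure pattern and could adapt to it. We use the other three receivers to make any such adaptation cost rate or bandwidth.

*Notation: $[1:L]=\{1,\dots,L\}$. Logarithms are base 2, $h$ is the binary entropy function, and addition of binary vectors is modulo 2. A random set of density $\alpha$ contains each index independently with probability $\alpha$. Random sets are independent of all other variables and are conditioned on in every entropy. $A_S$ is the restriction of $A$ to $S$. A permutation $\sigma$ acts on vectors by $(\sigma A)(\sigma x)=A(x)$.*

## 2 Problem Statement

An instance is a joint distribution, with rational probabilities, of finite random variables $z_1,\dots,z_K$. Receiver $k$ knows $Z_k$, which consists of $L$ independent blocks of $z_k$. The transmitter knows all keys and an independent message $W$ of $L_W$ uniform bits. It broadcasts a possibly randomized signal $X$ of $L_X$ bits.

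We use the definition for general keys given in [2]. The decoding error of each qualified receiver and the normalized leakage to each eavesdropper must vanish, so that
$$\text{[Correctness]}\quad H(W|X,Z_q)=o(L),\quad q\in[1:N],\tag{1}$$
$$\text{[Security]}\quad I(W;X,Z_e)=o(L),\quad e\in[N+1:K].\tag{2}$$
A pair $(R,\beta)$ is achievable if some sequence of such schemes has $\liminf L_W/L\ge R$ and $\limsup L_X/L\le\beta$. The capacity $C$ is the supremum of achievable rates. The infimum of achievable bandwidths at rate $R$ is $\beta^*(R)$. All schemes constructed below have zero leakage.

### 2.1 Preliminary Results

**Theorem 1** ([2, Theorems 1, 2 and 9]). *We have $C\le\min_{q,e}H(z_q|z_e)$, with equality if $N=1$ or $E=1$. For two distinct qualified receivers, $\beta^*(R)\ge 2R-I(z_q;z_{q'})$.*

The next theorem combines [4, Theorem 1.1] with the reduction from tailored games to subgroup tests in [3]. We have merged all challenges of the test into one, which preserves perfect strategies and can only increase the rejection probability.

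**Theorem 2** ([3, 4]). *An algorithm maps each Turing machine $\mathsf T$ to a finite set $\mathcal S$ of generators, a finite set $\mathcal W$ of words in the generators and their inverses, a family $\mathcal D$ of subsets of $\mathcal W$, and a rational $\lambda>0$, with the following property. Assign a permutation of $[1:L]$ to each generator, and call a point $i$ accepted if $\{w\in\mathcal W:wi=i\}\in\mathcal D$.*

- *If $\mathsf T$ halts, then for some $L$ and some assignment every point is accepted.*
- *Otherwise, for every $L$ and every assignment, at least $\lambda L$ points are not accepted.*

We may assume that $\mathcal W$ and $\mathcal D$ are nonempty. Indeed, add the empty word to $\mathcal W$ and to every member of $\mathcal D$, and then add to $\mathcal D$ the pattern $\emptyset$, which never occurs.

We also use the derivative formulas for erasure channels, familiar from EXIT analysis [11]. Let $S,S'$ have densities $\alpha,\alpha'$. Entropy is affine in each individual inclusion probability, so
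$$\partial_\alpha H(A_S|U)=\sum_i H(A_i|A_{S\setminus i},U),\qquad \partial_\alpha^2H(A_S|U)=-\sum_{i\ne i'}I(A_i;A_{i'}|A_{S\setminus\{i,i'\}},U),\tag{3}$$
$$\partial_\alpha\partial_{\alpha'}H(A_S,B_{S'})=-\sum_{i,j}I(A_i;B_j|A_{S\setminus i},B_{S'\setminus j}).\tag{4}$$
In particular $H(A_S|U)$ is concave in $\alpha$. This gives the following form of Shearer's inequality [12]:
$$H(A_S|U)\ge\alpha H(A|U).\tag{5}$$

Finally, we need Marton's transportation inequality [13]. If $\Theta\in\mathbb F_2^n$ and $H(\Theta|U)\ge n-D$, then $\Theta$ can be coupled with a uniform vector that is independent of $U$, at expected Hamming distance at most $\sqrt{nD}$.

## 3 Uncomputability with Four Receivers

**Theorem 3** (Capacity). *An algorithm maps each Turing machine $\mathsf T$ to an instance with $N=E=2$, in which $C_0=H(z_2|z_3)$ is an integer, such that:*

- *if $\mathsf T$ halts, then $C=C_0$ and $(C_0,2C_0)$ is achievable;*
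- *otherwise, $C\le C_0-1$.*

**Theorem 4** (Bandwidth). *An algorithm maps each Turing machine $\mathsf T$ to an instance with $N=3$, $E=1$ and integer capacity $C$, such that:*

- *if $\mathsf T$ halts, then $\beta^*(C)=2C$;*
- *otherwise, $\beta^*(C)\ge 2C+1$.*

In both instances, $z_2,z_3,z_4$ are linear functions of uniform bits. Duplicating a receiver changes neither $C$ nor $\beta^*$, so Theorem 1 gives the following classification.

**Corollary 1.** *Fix $N,E\ge1$. The capacity can be computed to any prescribed accuracy if $\min(N,E)=1$. Otherwise it cannot be computed to within $1/3$ of a bit. For $N\ge3$, the bandwidth $\beta^*(C)$ cannot be computed to within $1/3$ of a bit.*

We now return to auxiliary variables. A *finite-letter bound* is a finite list of linear inequalities with rational coefficients. Its variables are $R$, $\beta$, and the joint entropies of finitely many key blocks and of finitely many auxiliary variables with prescribed finite alphabets. Markov chains and functional dependencies can be written in this way. The bound *admits* $(R,\beta)$ if some conditional law of the auxiliary variables given the keys satisfies the list. It is *valid* if it admits every achievable pair.

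**Corollary 2.** *Suppose an algorithm lists, for each four-receiver instance, a finite or infinite sequence of valid finite-letter bounds. Then:*

- *on some instance with $N=E=2$, all listed bounds admit a common pair with $R\ge C+1$;*
- *on some instance with $N=3$, $E=1$, they all admit $(C,2C)$, although $\beta^*(C)\ge2C+1$.*

*Proof.* For a fixed integer pair, the largest violation in a list is a computable continuous function on a product of simplices. If the pair is not admitted, this function has a positive minimum, and a fine enough grid certifies it. Apply this to the pair $(C_0,2C_0)$ of Theorem 3, or $(C,2C)$ of Theorem 4. If some listed bound excluded the pair for every non-halting machine, then the non-halting machines could be enumerated, which is impossible. ∎

**Remark 1.** The number of auxiliary variables, their alphabets and the number of key blocks may all depend on the instance in Corollary 2. Descriptions whose auxiliary alphabets are unbounded, such as the first-order formulas of [14], are not excluded. However, no algorithm can evaluate them.

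## 4 Erasures and Permutations

Both theorems follow from the undecidability of one entropy inequality.

Let $\mathbf M(\theta)$, $\theta\in\mathbb F_2^t$, be binary matrices of a common size with $2m$ columns, and let $\rho$ be their average rank. For $a,b\in\mathbb F_2^m$, put $y=\mathbf M(\theta)(a;b)$. Capital letters $A,B,\Theta,Y$ denote sequences of $L$ blocks, with $Y$ computed block by block.

**Theorem 5.** *An algorithm maps each Turing machine $\mathsf T$ to such matrices and to rationals $\Gamma_0<\Gamma_1$, where $0\le\Gamma_0\le\rho\le m$ and $g=\rho-\Gamma_0$ is an integer. With $\Theta$ uniform, the following hold.*

*(a) If $\mathsf T$ halts, there are $L$ and a permutation matrix $\Phi$ such that $H(Y|\Theta)\le\Gamma_0L$ when $A$ is uniform and independent of $\Theta$, and $B=\Phi A$.*

*(b) Otherwise, for every $L$ and all finite random variables $(A,B,G)$ independent of $\Theta$,*
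$$H(G,Y|\Theta)+\big[mL-H(A)\big]+H(A|B,G)\ge\Gamma_1L.\tag{6}$$

The variable $G$ is needed only for the bandwidth result. Two examples explain how the matrices are built.

**Example 1** (Erasures favour permutations). Let $A$ and $B$ each be uniform on $\mathbb F_2^n$, with an arbitrary joint law. Applying (5) twice gives
$$H(A_S,B_{S'})\ge(\alpha+\alpha'-\alpha\alpha')n.$$
Equality holds when $B=\sigma A$ for any permutation $\sigma$.

**Example 2** (Sums detect relations). Let $A^1,A^2,A^3$ be independent and uniform on $\mathbb F_2^n$, and let $B^u=\sigma_uA^u$. The joint entropy of $B^1+A^2$, $B^2+A^3$ and $B^3+A^1$ is $3n$ minus the number of cycles of $\sigma_3\sigma_2\sigma_1$. It attains its minimum $2n$ exactly when $\sigma_3\sigma_2\sigma_1=1$.

The main analytic step is a stable converse to Example 1. It is similar in spirit to the Friedgut–Kalai–Naor theorem [15], but it assumes only entropy estimates.

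**Lemma 1** (Rigidity). *There is an absolute constant $c$ with the following property. Suppose $\delta>0$ and $A,B\in\mathbb F_2^n$ satisfy*
$$\big|H(A_S,B_{S'})-(\alpha+\alpha'-\alpha\alpha')n\big|\le\delta n\quad\text{for all }\alpha,\alpha'\in[0,1].\tag{7}$$
*Then there is a random variable $Q$ with $I(Q;A,B)\le c\,\delta^{1/216}n$ such that $B=\sigma A+\mathbf e$, where the permutation $\sigma$ and the vector $\mathbf e$ are functions of $Q$.*

To use Example 2, we rewrite Theorem 2 as a system of equations. A *permutation system* has a finite set $\Omega$, variables $\sigma_1,\dots,\sigma_k$ ranging over permutations of $\Omega\times[1:L]$, and two kinds of constraints.

- A *relation* is an equation $\sigma_{u_l}\cdots\sigma_{u_1}=1$ in $l\ge2$ distinct variables.
- An *anchor* $(u,\Omega_1,\Omega_2)$ requires $\sigma_u(\Omega_1\times\{i\})=\Omega_2\times\{i\}$ for every $i\in[1:L]$.

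The *defect* of an assignment is the number of points moved by the relation words plus the number of indices $i$ at which anchors fail, summed over all constraints. The *link graph* is the multigraph on $[1:k]$ to which each relation contributes its own cycle $u_1\to u_2\to\dots\to u_l\to u_1$. Let $r$ be the largest length of a relation.

**Lemma 2.** *An algorithm maps each Turing machine $\mathsf T$ to a permutation system and a rational $\lambda'>0$ such that:*

1. *every cycle of the link graph with at most $r$ edges is the cycle of a relation;*
2. *there are at most $(k-1)|\Omega|$ anchors;*
3. *if $\mathsf T$ halts, some assignment has defect zero; otherwise, for every $L$, every assignment has defect at least $\lambda'L$.*

## 5 Proofs

### 5.1 Proof of Theorem 3: Capacity

We start with two lemmas that are also used for Theorem 4. They refer to the objects of Theorem 5.

**Lemma 3.** *Suppose that, on $L_0$ key blocks, $T$ is a uniform vector of $\beta L_0$ bits that is independent of each eavesdropper's key. Suppose each qualified receiver knows a space of linear combinations of $T$ whose expected dimension is at least $RL_0$. This space may depend on $\Theta$ if the receiver knows $\Theta$. Then $(R,\beta)$ is achievable with zero leakage.*

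*Proof.* Concatenate independent copies to length $L$, take $L_W=\lfloor(R-2\varepsilon)L\rfloor$, and send $X=T+\mathbf VW$. The leakage is zero for every matrix $\mathbf V$.

By the law of large numbers, with probability tending to one, each qualified receiver obtains at least $(R-\varepsilon)L$ independent combinations of $\mathbf VW$. For a uniformly random $\mathbf V$, these fail to determine $W$ with probability at most $2^{-\varepsilon L}$. Hence some fixed $\mathbf V$ has vanishing error at all qualified receivers. Now let $\varepsilon\to0$. ∎

**Lemma 4.** *One can compute a rational $\varepsilon_0>0$ such that, if $\mathsf T$ does not halt, no random variables $(A,B,G,U,\Theta)$ satisfy all of*
$$\begin{aligned}H(A|U)&\ge(m-\varepsilon_0)L,& H(A|B,G,U)&\le\varepsilon_0L,\\ H(\Theta|A,B,G,U)&\ge(t-\varepsilon_0)L,& H(G,Y|\Theta,U)&\le(\Gamma_0+\varepsilon_0)L.\end{aligned}\tag{8}$$

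*Proof.* By Marton's inequality, there is a uniform $\Theta'$, independent of $(A,B,G,U)$, that differs from $\Theta$ in an expected fraction at most $\omega=\sqrt{t\varepsilon_0}$ of the blocks. Take $\varepsilon_0$ small enough that $\omega\le1/2$. Let $Y'$ be the output computed with $\Theta'$, and let $m'$ be the number of rows of $\mathbf M$.

Fano's inequality gives $H(\Theta',Y'|\Theta,Y)\le\omega'L$, where $\omega'=h(\omega)+(t+m')\omega$. Since $H(\Theta'|U)=tL\ge H(\Theta|U)$,
$$H(G,Y'|\Theta',U)\le H(G,Y|\Theta,U)+\omega'L.$$
Applying (6) for each value of $U$ and averaging gives $\Gamma_1\le\Gamma_0+3\varepsilon_0+\omega'$. This is false for a computable choice of $\varepsilon_0$. ∎

Put $\varepsilon=\varepsilon_0/4$. It suffices to prove Theorems 3 and 4 with gap $\varepsilon$ in place of 1. Grouping $\lceil1/\varepsilon\rceil$ key blocks into one multiplies all rates and bandwidths by that number.

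Let $a,b\in\mathbb F_2^m$, $\theta,v\in\mathbb F_2^t$ and $v'\in\mathbb F_2^{m+t-g}$ be independent and uniform. The instance is
$$\begin{aligned}\text{qualified:}&\quad z_1=(\theta,\ y,\ v'),&& z_2=(a,\ b,\ v),\\ \text{eavesdroppers:}&\quad z_3=(a,\ \theta),&& z_4=(b,\ v+\theta).\end{aligned}\tag{9}$$
Theorem 1 gives $C\le C_0=H(z_2|z_3)=m+t$.

#### 5.1.1 Achievability when $\mathsf T$ halts

Take $L$ and $\Phi$ from Theorem 5(a), and put $T=(B+\Phi A,\,V,\,V')$. This vector has at most $2C_0L$ bits. It is uniform, independent of $Z_3$, and independent of $Z_4$.

Receiver 2 knows $C_0L$ bits of $T$. Given $\Theta$, everything is linear, so Receiver 1 knows a space of combinations of $T$ with expected dimension
$$I(T;Z_1|\Theta)=H(Y|\Theta)-H(Y|\Theta,B+\Phi A)+H(V')\ge(\rho-\Gamma_0+m+t-g)L=C_0L.$$
Lemma 3 now shows that $(C_0,2C_0)$ is achievable.

#### 5.1.2 Converse when $\mathsf T$ does not halt

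Suppose that $R=C_0-\varepsilon$ is achievable. Put $U=(W,X)$, and omit $o(L)$ terms. Conditions (1) and (2) give, for all $q$ and $e$,
$$RL\le I(W;Z_q|X,Z_e),\qquad H(Z_q|U)\le H(Z_q)-RL.\tag{10}$$

Take $(q,e)=(2,4)$. Given $Z_4$, the key $Z_2$ is equivalent to $(A,\Theta)$, so $H(A,\Theta|X)\ge RL$. Security against Receiver 3 then yields
$$H(A,\Theta|U)\ge(m+t-\varepsilon)L.\tag{11}$$
Taking $(q,e)=(2,3)$ gives $H(B,V|X)\ge RL$, hence $H(B|X)\ge(m-\varepsilon)L$. Security against Receiver 4 yields $H(B|U)\ge(m-\varepsilon)L$. The second part of (10) gives $H(A,B|U)\le(m+\varepsilon)L$. Combining these bounds,
$$H(A|U)\ge(m-\varepsilon)L,\qquad H(A|B,U)\le2\varepsilon L,\qquad H(\Theta|A,B,U)\ge(t-2\varepsilon)L.$$
Thus the code is almost independent of the erasure pattern, although the transmitter sees that pattern.

Finally, Receiver 3 knows $\Theta$ and Receiver 1 decodes, so
$$RL\le I(W;Z_1|X,\Theta)\le H(Y,V'|\Theta)-H(Y|\Theta,U)=(C_0+\Gamma_0)L-H(Y|\Theta,U).$$
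Therefore $H(Y|\Theta,U)\le(\Gamma_0+\varepsilon)L$. For large $L$, all of (8) holds with $G$ constant, contradicting Lemma 4. ∎

### 5.2 Proof of Theorem 4: Bandwidth

Let $a,b,a',b'\in\mathbb F_2^m$, $v,v'\in\mathbb F_2^g$ and $\theta\in\mathbb F_2^t$ be independent and uniform. The instance is
$$\begin{aligned}\text{qualified:}&\quad z_1=(\theta,\ y,\ b+a',\ a+b'),\quad z_2=(a,b,v),\quad z_3=(a',b',v'),\\ \text{eavesdropper:}&\quad z_4=(a,\ a',\ \theta).\end{aligned}\tag{12}$$
Here $H(z_1|z_4)=2m$ and $H(z_2|z_4)=H(z_3|z_4)=m+g\le2m$. The keys $z_2$ and $z_3$ are independent. By Theorem 1, $C=m+g$ and $\beta^*(C)\ge2C$.

#### 5.2.1 Achievability when $\mathsf T$ halts

Put $T=(B+\Phi A,\ B'+\Phi^{-1}A',\ V,\ V')$. This is a uniform vector of $2CL$ bits, independent of $Z_4$. Receivers 2 and 3 each know half of it.

We have $H(Z_1|\Theta)=(2m+\rho)L$. Given $T$, the vector $A+B'$ equals $\Phi^{-1}(B+A')$ up to a known shift, so $H(Z_1|\Theta,T)\le(m+\Gamma_0)L$. Hence $I(T;Z_1|\Theta)\ge CL$, and Lemma 3 achieves $(C,2C)$.

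#### 5.2.2 Converse when $\mathsf T$ does not halt

Suppose that $(C,2C+\varepsilon)$ is achievable. Again put $U=(W,X)$ and omit $o(L)$ terms. Let $Z$ denote all the keys.

For $q=2,3$ we have $H(Z_q|Z_4)=CL$, so the first part of (10) forces $H(Z_q|U,Z_4)=0$. Thus $H(Z|U)=H(Z_4|U)$. Also $I(Z;U)=I(Z;X|W)\le(2C+\varepsilon)L$ and $H(Z)=H(Z_4)+2CL$. It follows that
$$H(A,A',\Theta|U)\ge(2m+t-\varepsilon)L.$$
The second part of (10) gives $H(A,B|U)\le mL$ and $H(A',B'|U)\le mL$. Therefore
$$H(B|A,U)\le\varepsilon L,\qquad H(B'|A',U)\le\varepsilon L,\qquad H(\Theta|A,B,A',B',U)\ge(t-\varepsilon)L.\tag{13}$$

Put $U'=(U,\,B+A')$ and $G=A+B'$. We check (8) with $U'$ in place of $U$. First,
$$H(A,\,B+A'|U)\ge H(A,A'|U)-H(B|A,U)\ge(2m-2\varepsilon)L.$$
So both $H(A|U')$ and $H(B+A'|U)$ are at least $(m-2\varepsilon)L$. Next, $(B,U')$ determines $A'$, and $(B',G)$ determines $A$. Hence $H(A|B,G,U')\le H(B'|A',U)\le\varepsilon L$. The third condition in (8) follows from (13).

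By (13), we also have $H(B+A'|\Theta,U)\ge(m-3\varepsilon)L$. Since the eavesdropper knows $\Theta$,
$$CL\le H(Z_1|\Theta)-H(Z_1|\Theta,U)\le(2m+\rho)L-(m-3\varepsilon)L-H(G,Y|\Theta,U').$$
Thus $H(G,Y|\Theta,U')\le(\Gamma_0+3\varepsilon)L$, contradicting Lemma 4. ∎

### 5.3 Proof of Theorem 5: The Entropy Inequality

Take the system of Lemma 2, and put $m=k|\Omega|$ and $n=|\Omega|L$. Split $A$ and $B$ into vectors $A^u,B^u\in\mathbb F_2^{\Omega\times[1:L]}$, for $u\in[1:k]$.

Extend the link graph to a graph $\mathcal G$ by adding a vertex $0$, joined to every $u$ by two *ground edges*. Let $\mathcal E$ be its edge set. Attach a vector $F_j$ to each edge $j$:

- the two ground edges at $u$ carry $A^u$ and $B^u$;
- a link $u\to u'$ carries $B^u+A^{u'}$.

Let $\Lambda$ list, for every anchor $(u,\Omega_1,\Omega_2)$ and every $i\in[1:L]$, the bit
$$\sum_{\omega\in\Omega_1}A^u(\omega,i)+\sum_{\omega\in\Omega_2}B^u(\omega,i).$$
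The output $Y$ consists of $\Lambda$ and the restrictions $(F_j)_{S_j}$, where $S_j$ is a random set of density $p_j$. Both ground edges at $u$ have density $\epsilon_u$, and all links have density $\eta$, where
$$\epsilon_1=1/32,\qquad\epsilon_{u+1}=\epsilon_u^2/64,\qquad|\mathcal E|\,\eta\le\epsilon_k^2/16.\tag{14}$$
The number $\eta$ is a power of $1/2$ that will be chosen last.

All densities are dyadic, so the erasures within a block are a function of a uniform binary vector $\theta$. An erased coordinate is represented by a zero row of $\mathbf M(\theta)$. We have $\sum_jp_j\le1/4$. With Lemma 2(2), this gives $\rho\le m$.

Let $J\subset\mathcal E$ contain each edge $j$ independently with probability $p_j$. Let $\mu(J)$ be the number of edges in a spanning forest of $J$, and let $\bar\mu=\mathbb E\mu(J)$. Define
$$\zeta=2|\mathcal E|2^{|\mathcal E|}\eta^{r+1},\qquad\Gamma_0=\min\{\rho,\ (\bar\mu+\zeta/2)|\Omega|\},\qquad\Gamma_1=(\bar\mu+\zeta)|\Omega|.$$
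After proving (a) and (b), we group a fixed number of blocks into one so that $g$ becomes an integer. This scales all parameters equally and preserves both statements.

#### 5.3.1 Proof of (a)

Take an assignment with defect zero, let $A$ be uniform, and put $B^u=\sigma_uA^u$. Then $\Lambda=0$.

Regard the bits $A^u(x)$ and the constant $0$ as the vertices of a graph. Each coordinate of $F_j$ is a sum of two vertices, and so defines an edge, which we call a *lift* of $j$. Each vertex $A^u(x)$ meets exactly one lift of each edge at $u$. Cycles through $0$ lift to cycles, and so do relation cycles, because the relations hold.

The entropy $H(Y|\Theta)$ is the expected size of a spanning forest of the retained lifts. Order $\mathcal E$, and order the lifts compatibly. Say that a retained edge *counts* if it closes no cycle with earlier retained edges. Call $J$ *bad* if it contains a cycle of links that is not a relation cycle. By Lemma 2(1), this has probability at most $2^{|\mathcal E|}\eta^{r+1}$. We claim that every lift $\tilde\jmath$ of $j$ satisfies
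$$\Pr[\tilde\jmath\text{ counts}]\le\Pr[j\text{ counts in }J]+\Pr[J\text{ is bad}].\tag{15}$$

To prove this, generate $J$ by exploration. Start at a nonzero endpoint of $j$, whose chosen lift is the corresponding endpoint of $\tilde\jmath$, and examine $j$ first. To examine a new edge at a reached vertex, give it the state of its lift at the chosen lift of that vertex. If it is a retained link to a new vertex, reach that vertex and choose the lift at the other end. When no such edges remain, give the unexamined edges fresh independent states. Distinct edges use distinct lifts, so $J$ has the required law.

If $J$ is not bad, every examined retained link joins the chosen lifts of its endpoints. Indeed, it either lies in the exploration tree or closes a relation cycle with that tree. A cycle formed by $j$ and earlier edges of $J$ therefore lifts to a retained cycle formed by $\tilde\jmath$ and earlier lifts. This proves (15).

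Summing (15) over all lifts gives $H(Y|\Theta)\le(\bar\mu+\zeta/2)n$. The bound $H(Y|\Theta)\le\rho L$ always holds, so (a) follows.

#### 5.3.2 Proof of (b)

Suppose that $\mathsf T$ does not halt and that the left side of (6) is less than $(\bar\mu+\zeta)n$. We will extract an assignment of small defect. Put
$$d_A=kn-H(A),\qquad d_G=H(A|B,G),\qquad d=2kn-H(A)-H(B),$$
$$\Delta_u=H(A^u|B^u)+H(B^u|A^u).$$
Since $H(A)\le H(B)+H(G)+d_G$, we have
$$d\le2d_A+d_G+H(G).\tag{16}$$

**Step 1: A lower bound for each edge set.** For $J\ne\emptyset$, define $\mathcal L(J)$ as follows. If $J$ contains a link, let $\mathcal L(J)=[1:k]$. Otherwise, let it consist of all $u$ smaller than the largest vertex touched by $J$. Write $F_J=(F_j)_{j\in J}$. We claim that
$$x(J):=H(F_J)-\mu(J)n+d+\sum_{u\in\mathcal L(J)}\Delta_u\ \ge\ 0.\tag{17}$$

Suppose first that $J$ has only ground edges. At its largest vertex it carries an $A$-vector or a $B$-vector, say the former. At an additional entropy cost of at most $\sum_{\mathcal L(J)}\Delta_u$, we learn the $A$-vectors at all $\mu(J)$ touched nonzero vertices. These have joint entropy at least $\mu(J)n-d$.

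Now suppose that $J$ has a link. Extend a spanning forest of $J$ to a spanning tree of $\mathcal G$ by adding $k-\mu(J)$ ground edges. Traverse the tree from $0$. At each new vertex $u$, the tree edge reveals one of $A^u,B^u$, and the other costs at most $\Delta_u$. Hence $H(A)\le H(F_J)+(k-\mu(J))n+\sum_u\Delta_u$. This proves (17).

Let $J_u$ be the pair of ground edges at $u$. The identity $2H(A^u,B^u)=H(A^u)+H(B^u)+\Delta_u$ gives $x(J_u)\ge\Delta_u/2$. Write $P(J)$ for the probability of an edge set, so that $P(J)\ge\frac34\prod_{j\in J}p_j$. With (14), we obtain
$$P(J_u)\,x(J_u)\ge\epsilon_u^2\Delta_u/4,\qquad\Pr[J\neq\emptyset,\ u\in\mathcal L(J)]\le\epsilon_u^2/8.\tag{18}$$

**Step 2: Every slack is small.** Replace the coordinatewise erasure of $F_j$ by erasure of the whole vector, retained with the same probability $p_j$. By (5), this never increases the entropy. Doing so for all edges gives
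$$\Xi:=H(G,Y|\Theta)-\mathbb E_JH(G,\Lambda,F_J)\ge0.$$
The empty set has probability at least $3/4$. By (17) and (18),
$$\mathbb E_JH(G,\Lambda,F_J)\ge\bar\mu n+\tfrac34H(G,\Lambda)-\tfrac14d+\tfrac12\sum_{J\ne\emptyset}P(J)x(J).$$
Add $\Xi+d_A+d_G$ to both sides and use (16). Our assumption then implies
$$\Xi+\tfrac12\Big[H(G,\Lambda)+d_A+d_G+\sum_{J\ne\emptyset}P(J)x(J)\Big]\le\zeta n.$$
All terms are nonnegative. Consequently
$$\Xi\le\zeta n,\qquad H(G,\Lambda)\le2\zeta n,\qquad d\le4\zeta n,\qquad\epsilon_u^2\Delta_u\le8\zeta n,\tag{19}$$
and every relation cycle $J$ satisfies
$$H(F_J)\le\big(|J|-1+4\zeta\eta^{-r}\big)n.\tag{20}$$

**Step 3: Permutations.** Fix $u$, and perform the replacements of Step 2 with the two ground edges at $u$ last. With probability at least $3/4$, all other vectors are erased. On that event, the last two replacements lower the entropy by at most $4\Xi/3$. So (19) gives, at densities $\alpha=\alpha'=\epsilon_u$,
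$$H(A^u_S,B^u_{S'})\le(2\epsilon_u-\epsilon_u^2+12\zeta)n.$$

Consider the function
$$\tfrac1nH(A^u_S,B^u_{S'})-(\alpha+\alpha'-\alpha\alpha')+4\zeta.$$
It is concave in each density. It is nonnegative at the four corners by (19), and hence everywhere. Its value at $(\epsilon_u,\epsilon_u)$ is at most $16\zeta$. A nonnegative concave function on $[0,1]$ is bounded by $1/\epsilon_u$ times its value at $\epsilon_u$. Using this in each variable proves (7) with $\delta=16\zeta/\epsilon_k^2$.

Lemma 1 provides variables $Q_u$ with $B^u=\sigma_uA^u+\mathbf e_u$. Generate them conditionally independently given $(A,B)$, each from its own pair $(A^u,B^u)$, and let $Q=(Q_1,\dots,Q_k)$. Then
$$H(A|Q)\ge(k-\delta')n,\qquad\delta'=4\zeta+kc\,\delta^{1/216}.$$
Therefore every binary matrix $\mathbf N$ determined by $Q$ satisfies
$$\mathbb E\operatorname{rank}\mathbf N\le H(\mathbf NA|Q)+\delta'n.\tag{21}$$

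**Step 4: The defect is small.** Given $Q$, the links of a relation of length $l$ are an affine function of $A$. As in Example 2, its rank is $ln$ minus the number of cycles of the relation word. A permutation of $n$ points with $s$ cycles moves at most $2(n-s)$ points. By (20) and (21), each relation word moves at most $2(4\zeta\eta^{-r}+\delta')n$ points on average.

Similarly, the $L$ bits of one anchor are an affine function of $A$. Row $i$ of its matrix is zero exactly when the anchor holds at $i$. Each column has at most two nonzero entries, so the rank is at least half the number of nonzero rows. To see this, repeatedly choose a nonzero entry and discard the rows meeting its column; the chosen entries give a triangular submatrix. By (19) and (21), each anchor fails at no more than $2(2\zeta+\delta')n$ indices on average.

The quantities $\zeta\eta^{-r}$, $\zeta$ and $\delta'$ are explicit functions of $\eta$. They do not depend on $L$, and they tend to zero with $\eta$. We can therefore compute an $\eta$ for which the expected defect is less than $\lambda'L$. Some value of $Q$ then contradicts Lemma 2. ∎

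### 5.4 Proof of Lemma 2: Permutation Systems

Start from Theorem 2. Let $\mathcal C=\mathcal D\times\mathbb Z_{2|\mathcal W|+1}$ be a set of *colours*, fix $c_0\in\mathcal C$, and put $\Omega=\mathcal C\cup\{*\}$. We call $\{\omega\}\times[1:L]$ a *sheet* and $\Omega\times\{i\}$ a *fibre*. There are three kinds of basic variables.

- For each permutation of $\Omega$, there is a variable anchored by singletons to act as that permutation on every fibre.
- For each $s\in\mathcal S$, there is a variable $\hat s$ anchored to fix every point outside the sheet $*$. It thus defines a permutation $s$ of $[1:L]$.
- A variable $\chi$ is anchored to preserve $\{*\}\times\{i\}$ and $\mathcal C\times\{i\}$ for every $i$.

Assume for now that these anchors hold. The word $z=\chi\,(*\ c_0)\,\chi^{-1}$ acts on fibre $i$ as a transposition $(*\ c(i))$, for some colour $c(i)$. Write $D(i)\in\mathcal D$ for the first component of $c(i)$.

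For $w\in\mathcal W$, let $\hat w$ be the corresponding word in the variables $\hat s$. For $\Omega'\subset\Omega$, the word
$$w^{\Omega'}=\prod_{\omega\in\Omega'}(*\ \omega)\,\hat w\,(*\ \omega)$$
acts as $w$ on the sheets in $\Omega'$ and fixes all other points. Hence $z_w=(w^\Omega)^{-1}z\,w^\Omega$ acts on fibre $i$ as $(*\ c(wi))$.

Let $\mathcal C_w$ be the set of colours $(D,j)$ with $w\in D$. Let $\pi_w$ send $(D,j)$ to $(D,j+1)$ on $\mathcal C_w$ and fix the rest of $\Omega$. Define two test words,
$$\mathrm{fix}_w=z\,w^{\mathcal C_w}z,\qquad\mathrm{mov}_w=z\,\pi_w^{-1}z_w\,\pi_w\,z.$$
Following the point $(*,i)$ through each word shows that:

- $\mathrm{fix}_w$ fixes $(*,i)$ if and only if $w\notin D(i)$ or $wi=i$;
- $\mathrm{mov}_w$ fixes $(*,i)$ if and only if $\pi_wc(i)\ne c(wi)$.

If all test words fix $(*,i)$, then $wi=i$ for $w\in D(i)$. For $w\notin D(i)$ we get $c(i)\ne c(wi)$, and so $wi\ne i$. Thus $i$ is accepted.

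Conversely, suppose all points are accepted. Let $D(i)$ be the true pattern at $i$. Choose the second component of $c(i)$ by properly colouring the graph that joins $i$ to $wi$ whenever they differ. This is possible because the graph has degree at most $2|\mathcal W|$. Then all test words fix the sheet $*$ pointwise.

For each test word, add a variable anchored to fix the sheet $*$ pointwise, and a relation equating it with that word. Let $r$ be the largest length of these relations. Now replace every occurrence of a variable $\sigma$ in a relation by the last member of a private chain
$$\sigma=\sigma^{(0)},\sigma^{(1)},\dots,\sigma^{(l)},\qquad\sigma^{(j-1)}\sigma^{(j)}=1.$$
Take $l=2r$ for an occurrence of $\sigma$, and $l=2r+1$ for an occurrence of $\sigma^{-1}$.

The result is a permutation system. A cycle of its link graph that is not a relation cycle must traverse a whole chain, which proves (1). Each variable has at most $|\Omega|$ anchors and the new chain variables have none, which proves (2). If $\mathsf T$ halts, the construction above has defect zero.

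Finally, take any assignment, with defect $D$. In this paragraph, the implied constants are computable from the system. The anchors of a basic variable specify two partitions into matched cells of equal sizes, counting the unanchored points as one cell. Only $O(D)$ points are sent outside their matched cell. Reassigning those points makes all anchors of the basic variables hold.

Hamming distance between permutations is invariant under multiplication and inversion. Hence each test variable agrees, outside $O(D)$ points, with its test word in the corrected basic variables. All but $O(D)$ points of $[1:L]$ are therefore accepted. If $\mathsf T$ does not halt, Theorem 2 gives $D\ge\lambda'L$ for a computable $\lambda'>0$. ∎

### 5.5 Proof of Lemma 1: Rigidity

In this proof all implied constants are absolute. Put
$$\nu=\delta^{1/72},\qquad\kappa=\nu^2,\qquad\gamma=\nu^6.$$
We may assume that $\nu$ is smaller than a fixed constant, since otherwise $Q=(A,B)$ suffices.

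Obtain $\tilde A,\tilde B$ by flipping each bit of $A,B$ independently with probability $\kappa$. This noise keeps conditional variances away from zero. We will then condition on a few random coordinates, as in the pinning method of [16, 17].

We use the function
$$\phi(x)=1-h\Big(\frac{1-x}2\Big)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)\ln2},\qquad|x|\le1.$$
Its coefficients sum to one. Chebyshev's sum inequality and the value of the first coefficient give
$$\phi(xx')\ge\phi(x)\phi(x'),\qquad\tfrac12x^2\le\phi(x)\le x^2-\tfrac14x^2(1-x^2).\tag{22}$$
Put $\phi_0=\phi(1-2\kappa)=1-h(\kappa)$.

**Step 1: Noise preserves near equality in (5).** Call $A$ *$\xi$-flat given $U$* if $H(A_S|U)\le\alpha H(A|U)+\xi n$ for every density $\alpha$. Suppose this holds with $0<\xi\le1$, and that the flips are independent of $(A,U)$. We claim that
$$\tilde A\text{ is }3\sqrt\xi\text{-flat given }U,\qquad n-H(\tilde A|U)\ge\phi_0\big(n-H(A|U)\big)-2\sqrt\xi\,n.\tag{23}$$

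Take a random set $P$ of density $\sqrt\xi$, and let $U'=(U,P,A_P)$. Passing from $U$ to $U'$ lowers any entropy by at most $\sqrt\xi\,n$. By (3) and concavity,
$$\sum_iH(A_i|U')\le\frac{H(A_P|U)}{\sqrt\xi}\le H(A|U)+\sqrt\xi\,n.\tag{24}$$
Hence the total correlation $\sum_iH(A_i|U')-H(A|U')$ is at most $2\sqrt\xi\,n$. It is a divergence from the product of the marginals, so independent flips cannot increase it. It follows that
$$H(\tilde A_S|U)\le\alpha\sum_iH(\tilde A_i|U')+\sqrt\xi\,n\le\alpha H(\tilde A|U)+3\sqrt\xi\,n.$$
Moreover, (22) gives $1-H(\tilde A_i|U')\ge\phi_0(1-H(A_i|U'))$. Summing over $i$ and using (24) proves the second part of (23).

By (7), $A$ is $4\delta$-flat given $B_{S'}$, and $H(A|B_{S'})=(1-\alpha'+O(\delta))n$. So (23) gives
$$H(\tilde A_S|B_{S'})\le\big(\alpha(1-\phi_0\alpha')+O(\sqrt\delta)\big)n.$$
Since $H(\tilde A_S)\ge H(A_S)\ge(\alpha-\delta)n$, the chain rule turns this into
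$$H(B_{S'}|\tilde A_S)\le\big(\alpha'(1-\phi_0\alpha)+O(\sqrt\delta)\big)n.$$
On the other hand, $H(B|\tilde A_S)\ge H(B)-I(A;\tilde A_S)\ge(1-\delta-\phi_0\alpha)n$. Thus $B$ is $O(\sqrt\delta)$-flat given $\tilde A_S$. Applying (23) again shows that $\tilde B$ is $O(\nu^{18})$-flat given $\tilde A_S$. By symmetry, $\tilde A$ is $O(\nu^{18})$-flat given $\tilde B_{S'}$.

Let $f(\alpha,\alpha')=H(\tilde A_S,\tilde B_{S'})/n$, and let $f_0$ be the bilinear function that agrees with $f$ at the four corners. We have shown that $0\le f-f_0\le O(\nu^{18})$. Also, by (7),
$$-\partial_\alpha\partial_{\alpha'}f_0=I(\tilde A;\tilde B)/n\ge1-3\delta-2h(\kappa)\ge1-O(\nu).$$

**Step 2: Pinning.** Choose $\alpha,\alpha'$ independently and uniformly from $[\gamma,2\gamma]$, and put $\Pi=(S,S',\tilde A_S,\tilde B_{S'})$. Then $I(\Pi;A,B)\le4\gamma n$. From now on, informations and correlations are computed given a value of $\Pi$, and sums range over unrevealed coordinates. The symbol $\mathbb E$ averages over $\Pi$.

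The function $f-f_0$ is concave in each variable, so its slopes on $[\gamma,2\gamma]$ are $O(\nu^{18}/\gamma)$. Averaging (3) and (4) over the square $[\gamma,2\gamma]^2$ gives
$$\mathbb E\Big[\sum_{i\ne i'}I(\tilde A_i;\tilde A_{i'})+\sum_{j\ne j'}I(\tilde B_j;\tilde B_{j'})\Big]=O(\nu^6)n,\tag{25}$$
$$\mathbb E\sum_{i,j}I(\tilde A_i;\tilde B_j)\ge(1-O(\nu))n.\tag{26}$$

Regard the bits as $\pm1$ variables. Each unrevealed bit has variance at least $2\kappa$. By Pinsker's inequality, the squared correlation coefficient of two such bits is at most their mutual information divided by $2\kappa^2$. Let $\Sigma$ be the sum of squared correlations over ordered pairs of distinct bits on the same side, that is, both in $\tilde A$ or both in $\tilde B$. Then (25) gives $\mathbb E\Sigma=O(\nu^2)n$.

Call a bit *exceptional* if its mean exceeds $\nu^2$ in absolute value, or if it has correlation at least $1/2$ in absolute value with another bit on its side. Given $\Pi$, the entropy of each side is on average at least $(1-\delta-4\gamma)n$. By (22), the expected number of bits of the first kind is $O((\delta+\gamma)/\nu^4)n$. There are at most $4\Sigma$ bits of the second kind. So the expected number of exceptional bits is $O(\nu^2)n$.

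Let $r_{ij}$ be the correlation coefficient of $\tilde A_i$ and $\tilde B_j$. Real matrices with the same number of rows satisfy
$$\|\mathbf V_1^{\mathsf T}\mathbf V_2\|_F^2\le\|\mathbf V_1^{\mathsf T}\mathbf V_1\|_F\,\|\mathbf V_2^{\mathsf T}\mathbf V_2\|_F.$$
A correlation matrix is a Gram matrix, so for all index sets $\mathcal I,\mathcal J$,
$$\sum_{i\in\mathcal I,\,j\in\mathcal J}r_{ij}^2\le\sqrt{(|\mathcal I|+\Sigma)(|\mathcal J|+\Sigma)}.$$
Call a pair $(i,j)$ *regular* if neither bit is exceptional. By Cauchy–Schwarz,
$$\mathbb E\sum_{i,j}r_{ij}^2\le(1+O(\nu^2))n,\qquad\mathbb E\sum_{\text{not regular}}r_{ij}^2=O(\nu)n.\tag{27}$$

**Step 3: Information forces correlations close to $\pm1$.** Consider two $\pm1$ variables with standardized versions $\hat u,\hat v$ and correlation $r$. Their joint law has density $1+r\hat u\hat v$ with respect to the product of their marginals. Their mutual information is therefore
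$$\frac{r^2}{\ln2}\,\mathbb E_{\rm prod}\big[(\hat u\hat v)^2\,\psi(r\hat u\hat v)\big],\qquad\psi(x)=\frac{(1+x)\ln(1+x)-x}{x^2}=\int_0^1\frac{1-s}{1+sx}\,ds.$$
On $[-1,\infty)$, the function $\psi$ is at most 1 and is Hölder continuous with exponent $1/2$. The latter holds because its derivative has only a logarithmic singularity at $-1$.

The mutual information is thus always at most $2r^2$. It equals $\phi(r)$ when both means vanish, and it equals $\phi(r)+O(\nu)r^2$ when both means are at most $\nu^2$ in absolute value. Combining this with (22), (26) and (27),
$$(1-O(\nu))n\le\mathbb E\sum_{\rm regular}\Big[r_{ij}^2-\tfrac14r_{ij}^2(1-r_{ij}^2)\Big].$$
Using (27) once more,
$$\mathbb E\sum_{\rm regular}r_{ij}^2\ge(1-O(\nu))n,\qquad\mathbb E\sum_{\rm regular}r_{ij}^2(1-r_{ij}^2)=O(\nu)n.$$
Call a regular pair *strong* if $r_{ij}^2\ge1-\sqrt\nu$. The other regular pairs contribute $O(\sqrt\nu)n$ to the first sum. So the expected number of strong pairs is at least $(1-O(\sqrt\nu))n$.

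**Step 4: The permutation.** If two strong pairs shared a bit, their other two bits would have correlation at least $1/2$ in absolute value, and would be exceptional. The strong pairs therefore form a matching. Extend it to a permutation $\sigma$, determined by $\Pi$.

In a strong pair, the two bits agree up to a known flip with probability $1-O(\sqrt\nu)$. After accounting for the unmatched bits and the added noise, we obtain a vector $\mathbf e_0$, determined by $\Pi$, such that
$$\mathbf e_1=B+\sigma A+\mathbf e_0$$
has expected weight $O(\sqrt\nu)n$. Hence $H(\mathbf e_1)\le n\,h(O(\sqrt\nu))=O(\nu^{1/3})n$.

Take $Q=(\Pi,\mathbf e_1)$ and $\mathbf e=\mathbf e_0+\mathbf e_1$. Then $B=\sigma A+\mathbf e$, and
$$I(Q;A,B)\le4\gamma n+H(\mathbf e_1)=O(\delta^{1/216})n.\qquad∎$$

## 6 Conclusion

The extra-entropic structure found in [1] is rich enough to encode the halting problem. The capacity of secure groupcast is computable precisely when there is one qualified receiver or one eavesdropper. The minimum bandwidth is uncomputable as soon as there are three qualified receivers. No systematic choice of finite-alphabet auxiliary variables can characterize either quantity in general.

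Our proofs do not cover three cases. The first is when all keys are linear, since our instances use one nonlinear key. The second is the bandwidth for $N=2$. The third is the capacity under exactly zero error. The key alphabets also grow with the Turing machine, and we do not know how small they can be made.

## References

[1] H. Sun, "Secure groupcast: Extra-entropic structure and linear feasibility," arXiv:2006.05944.

[2] H. Sun, "Secure groupcast with shared keys," arXiv:2003.11995.

[3] L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, "The Aldous–Lyons conjecture I: Subgroup tests," arXiv:2408.00110.

[4] L. Bowen, M. Chapman and T. Vidick, "The Aldous–Lyons conjecture II: Undecidability," arXiv:2501.00173.

[5] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, "MIP* = RE," arXiv:2001.04383.

[6] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," arXiv:2205.11461.

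[7] L. Kühne and G. Yashfe, "On entropic and almost multilinear representability of matroids," arXiv:2206.03465.

[8] G. Yashfe, "On the recognition problem for limits of entropy polymatroids," arXiv preprint, 2025.

[9] D. Elkouss and D. Pérez-García, "Memory effects can make the transmission capability of a communication channel uncomputable," *Nature Communications*, 2018.

[10] A. Bhattacharyya, A. Mehta and Y. Zhao, "On the undecidability of quantum channel capacities," arXiv:2601.22471.

[11] A. Ashikhmin, G. Kramer and S. ten Brink, "Extrinsic information transfer functions: Model and erasure channel properties," *IEEE Trans. Inf. Theory*, 2004.

[12] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, "Some intersection theorems for ordered sets and graphs," *J. Combin. Theory Ser. A*, 1986.

[13] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, 1986.

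[14] C. T. Li, "First-order theory of probabilistic independence and single-letter characterizations of network capacity regions," arXiv:2108.07324.

[15] E. Friedgut, G. Kalai and A. Naor, "Boolean functions whose Fourier transform is concentrated on the first two levels," *Adv. Appl. Math.*, 2002.

[16] A. Montanari, "Estimating random variables from random sparse observations," *European Trans. Telecommunications*, 2008.

[17] P. Raghavendra and N. Tan, "Approximating CSPs with global cardinality constraints using SDP hierarchies," *Proc. SODA*, 2012.
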